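\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{remark}
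\newtheorem{Rem}[Thm]{Remark}

\title{Theta divisors on non-reduced curves and the fibres of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville showed that on a nodal curve of genus $g$, a general line bundle of semistable multidegree and total degree $g-1$ has no sections. We prove the corresponding statement for all semistable sheaves on an arbitrary curve in a smooth complex surface, with no restriction on singularities or multiplicities. More precisely, the locus where $h^0$ and $h^1$ are both at least $k$ has codimension at least $k$.

It follows that the theta divisor contains no irreducible component of any fibre of the Hitchin map for $\GL_n$, the nilpotent cone included. On the projective line, the general underlying bundle on every component of every parabolic Hitchin fibre with small weights is balanced. Examples show that the statement on the theta divisor fails for fixed determinant, and for curves that are not generically planar.
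\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Section: intro}

\subsection{Overview}
On a smooth projective curve of genus $g$, the line bundles of degree $g-1$ with a non-zero section form the theta divisor. The definition
\[
\Theta=\{F: H^0(F)\neq0\}
\]
makes sense in any moduli space of one-dimensional sheaves with $\chi(F)=0$. When the curve is reducible or non-reduced, this moduli space has many irreducible components, and $\Theta$ is a divisor only if it contains none of them. This is known to be the case for semistable sheaves on nodal curves.

The curves that occur in Hitchin systems, and in linear systems on surfaces, can be much worse than nodal. The nilpotent cone, for instance, is a moduli space of sheaves on a curve of multiplicity $n$. Its components in general do not parametrize line bundles, and the generalized Jacobian need not have a dense orbit on them. In this paper we decide whether $\Theta$ can contain such a component: it cannot.

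The proof deforms a sheaf by cutting it along small circles and gluing it back with a local automorphism. This does not change its local structure, so it stays inside one fibre. On a curve in a smooth surface only finitely many saturated subsheaves are preserved by all local endomorphisms. We show that these subsheaves account for all the cohomology that survives the deformation.

\subsection{Theta divisors, spectral curves, and the Hitchin map}
For a nodal curve, Beauville \cite[Lemma 2.1]{Bea77} determined the multidegrees of total degree $g-1$ whose general line bundle has no sections. They are exactly the semistable ones. This is the basis of Alexeev's canonical polarized compactified Jacobian \cite{Ale}, whose theta divisor was studied further by Caporaso \cite{Cap}. For integral curves with arbitrary singularities, see Esteves \cite{Est}.

Now let $C$ be a smooth connected projective curve and $L$ a line bundle on $C$. A Higgs bundle is a pair $(E,\theta)$ with $\theta:E\to E\otimes L$, and the Hitchin map \cite{Hit,Nit} sends it to the characteristic polynomial of $\theta$. This polynomial defines a spectral curve $X$ in the total space of $L$, and $(E,\theta)$ is the direct image of a sheaf on $X$ with the same cohomology \cite{BNR,Sim}. For $C=\pp^1$ and $X$ smooth, the complement of $\Theta$ is a space of isospectral polynomial matrices up to conjugation \cite{Bea90}.

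Over non-reduced spectral curves much less is known. Laumon \cite{Lau} computed the dimension of the nilpotent cone, and Bozec \cite{Boz} described its components. Sheaves on multiple curves have been studied by Dr\'ezet \cite{Dre} and by Chen and Kass \cite{CK}. We know of no earlier extension of Beauville's lemma that covers all these fibres.

\subsection{Main results}
We work over $\cc$. For a sheaf $F$ on a projective curve, set
\[
\delta(F)=\min\{h^0(F),h^1(F)\}=h^0(F)-\max\{0,\chi(F)\}.
\]
A closed subset of a scheme or stack of finite type has \emph{codimension at least $k$} if each of its irreducible components $Z$ lies in an irreducible component of the ambient space of dimension at least $\dim Z+k$. A closed subset of codimension at least one is thus nowhere dense.

Let $S$ be a smooth projective surface with a fixed polarization, and let $X\subset S$ be any non-zero effective divisor. Write $\cM(X,\chi)$ for the stack of semistable one-dimensional sheaves on $S$ with Fitting support $X$ and Euler characteristic $\chi$. These stacks are the fibres of the support map of Le Potier \cite{LeP}.

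\begin{Thm}\label{Thm: surfaces}
For every $k\geq1$, the locus $\{\delta\geq k\}$ has codimension at least $k$ in $\cM(X,\chi)$. In particular, $\Theta$ contains no irreducible component of $\cM(X,0)$.
\end{Thm}

A pure sheaf with no cohomology is automatically semistable. So, as in the nodal case, semistability is exactly the right hypothesis.

For Higgs bundles we allow parabolic structure. Fix $C$ of any genus, any line bundle $L$, a rank $n$, a degree $d$, a characteristic polynomial $a$, and a finite, possibly empty, set of marked points. Let $\cH_a$ be the stack of semistable Higgs bundles $(E,\theta)$ with these invariants, together with a $\theta$-stable flag of prescribed type at each marked point. One may also require that $\theta$ act by prescribed scalars on the graded pieces of the flags, as in the strongly parabolic case.

\begin{Thm}\label{Thm: Hitchin}
For every $a$ and every $k\geq1$, the locus $\{\delta(E)\geq k\}$ has codimension at least $k$ in $\cH_a$.
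\end{Thm}

\begin{Cor}\label{Cor: theta}
Let $C$ have genus $g\geq2$, and take $L=K_C$ and $d=n(g-1)$. In the moduli space of semistable Higgs bundles, $\Theta$ contains no irreducible component of any Hitchin fibre.
\end{Cor}

\begin{Cor}\label{Cor: genus zero}
Let $C=\pp^1$. At a general point of every irreducible component of $\cH_a$, the bundle $E$ is balanced, that is, $E\cong\calo(b)^r\oplus\calo(b+1)^{n-r}$ for some $b$ and $r$. The same holds on every component of every fibre of the Hitchin map for parabolic semistable Higgs bundles with $\ell\geq1$ marked points and weights in $[0,1/(\ell n^2))$.
\end{Cor}

All of these follow from Theorem \ref{Thm: twists}, which computes the generic value of $h^0$ among the twists of any pure sheaf, semistable or not.

\begin{Rem}
Several ingredients are classical. The derivative computed in Proposition \ref{Prop: tangent} is the usual description of the tangent space to a Brill--Noether locus \cite[Ch.~IV]{ACGH}. Twisting by local automorphisms is a non-abelian version of the action of the generalized Jacobian on a Hitchin fibre \cite{Ngo}. The formula for the generic $h^0$, as a maximum of Euler characteristics of subobjects, has the same shape as Schofield's formula for general representations of a quiver \cite{Sch}. The step we add is to use the finiteness in Lemma \ref{Lem: finite} to find one section that generically generates, under local endomorphisms, a subsheaf containing all the others.
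\end{Rem}

Our results concern $\GL_n$ only. In Section \ref{Section: limits} we show that Corollary \ref{Cor: theta} is false for $\SL_2$. We have not been able to decide whether Corollary \ref{Cor: genus zero} extends to other groups.

\section{Sheaves on generically planar curves}\label{Section: prelim}

A \emph{curve} is a projective scheme $X$ over $\cc$ of pure dimension one. A coherent sheaf on $X$ is \emph{pure} if it has no non-zero subsheaf with finite support.

\begin{Def}
A curve $X$ is \textbf{generically planar} if the maximal ideal of $\calo_{X,\eta}$ is principal for each generic point $\eta$ of $X$.
\end{Def}

A divisor on a smooth surface is generically planar, because $\calo_{X,\eta}$ is then a quotient of a discrete valuation ring. Until Section \ref{Section: limits}, $X$ is generically planar.

Over an Artinian local ring with maximal ideal $(\pi)$, every finite module $M$ is a direct sum of cyclic modules. The number of summands of length greater than $j$ is the dimension of $\pi^jM/\pi^{j+1}M$. These dimensions therefore determine $M$ up to isomorphism.

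\subsection{Characteristic subsheaves}
Let $F$ be a pure sheaf on $X$, and put
\[
\cA=\sEnd(F),\qquad K=\prod_\eta\calo_{X,\eta},\qquad V=\bigoplus_\eta F_\eta .
\]
We call $V$ the \emph{generic fibre} of $F$. The generic fibre of $\cA$ is $\End_K(V)$. A $K$-submodule $W\subset V$ is \emph{characteristic} if $\End_K(V)$ preserves it. The following fact is standard; compare \cite{Kap}.

\begin{Lem}\label{Lem: finite}
The module $V$ has only finitely many characteristic submodules.
\end{Lem}
\begin{proof}
Write $V$ as a direct sum of cyclic modules over the rings $\calo_{X,\eta}$. The projections onto the summands are endomorphisms, so a characteristic submodule is the sum of its intersections with the summands. Each summand has finitely many submodules.
\end{proof}

For $W$ characteristic, let $F_W\subset F$ be the subsheaf of sections whose germs at the generic points lie in $W$. It is coherent and stable under $\cA$, its generic fibre is $W$, and $F/F_W$ is pure. Define
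\begin{equation}\label{eqn: m}
m(F)=\max_W\chi(F_W).
\end{equation}
Taking $W=0$ and $W=V$ gives $m(F)\geq\max\{0,\chi(F)\}$.

If $F$ is semistable for some polarization, every subsheaf $F'$ satisfies $\chi(F')\leq c\,\chi(F)$, where $c\in[0,1]$ is the ratio of the multiplicities of $F'$ and $F$. Hence
\begin{equation}\label{eqn: semistable}
m(F)=\max\{0,\chi(F)\}\qquad\text{if $F$ is semistable.}
\end{equation}

\subsection{Analytic families}
Our deformations are constructed analytically, using the following standard facts. For (A2) and (A3) see \cite{BS,GR}; for (A4) see \cite[Part I, \S5]{Sim}.
\begin{itemize}
\item[(A1)] Coherent analytic sheaves on $X$ and their morphisms are algebraic, and the analytic and algebraic cohomology groups agree \cite{GAGA}.
\item[(A2)] A complex space of pure dimension one with no compact irreducible component is Stein. So the cohomology of a coherent sheaf on $X$ can be computed from a cover by two such open sets.
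\item[(A3)] (Grauert) Let $T$ be a complex manifold and $\cG$ a coherent sheaf on $X\times T$, flat over $T$. Then $\chi(\cG_t)$ is locally constant, and the sets $\{t:h^0(\cG_t)\geq j\}$ are closed analytic subsets. The first direct image of $\cG$ on $T$ is coherent, and its fibre at $t$ is $H^1(\cG_t)$, since this is the top cohomology group. If $h^0(\cG_t)$ is constant, every section of a fibre $\cG_t$ extends over a neighbourhood of $t$.
\item[(A4)] The analytic space underlying a Quot scheme of $X$ represents flat analytic families of quotients.
\end{itemize}

\section{The cohomology of a general twist}\label{Section: twists}

\subsection{Twisting}\label{Section: construction}
Let $\Sigma$ consist of one smooth point of $X_{\mathrm{red}}$ on each irreducible component. Around each point of $\Sigma$ choose a coordinate disc $\{|z|<3\}$ in $X_{\mathrm{red}}$, so that these discs are disjoint. For $r\leq3$, let $D_r$ be the union of the discs $\{|z|<r\}$, viewed as an open subspace of $X$. Set
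\[
U=X\setminus\overline{D_1},\qquad D=D_2,\qquad \Omega=U\cap D.
\]
By (A2), both $\{X\setminus\Sigma,D_3\}$ and its refinement $\{U,D\}$ are Stein covers of $X$.

Let $F$ be pure. Choose sections $a_1,\dots,a_N$ of $\cA$ over $D_3\setminus\Sigma$ whose \v Cech classes span $H^1(X,\cA)$, and put
\[
g_t=1+t_1a_1+\dots+t_Na_N .
\]
The closure of $\Omega$ in $D_3\setminus\Sigma$ is compact. So $g$ is invertible on $\Omega\times T$ for a small ball $T\subset\cc^N$ about $0$.

Glue the pullbacks of $F$ to $U\times T$ and to $D\times T$ by $g$. This gives a flat family $(F_t)_{t\in T}$ with $F_0=F$, whose members we call the \textbf{twists} of $F$. A global section of $F_t$ is a pair
\begin{equation}\label{eqn: gluing}
(u,v)\in\Gamma(U,F)\times\Gamma(D,F)\qquad\text{with}\qquad v=g_tu\ \text{ on }\Omega .
\end{equation}
Each $F_t$ is locally isomorphic to $F$ in the analytic topology. It is therefore pure, and it is algebraic by (A1).

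Both $g$ and $g^{-1}$ are sections of the pullback of $\cA$, so they preserve each $F_W$. The same gluing thus gives flat families of subsheaves $F_{W,t}\subset F_t$. These are stable under $\cA_t=\sEnd(F_t)$, their quotients are pure, and
\begin{equation}\label{eqn: chi}
\chi(F_{W,t})=\chi(F_W).
\end{equation}

On $\Omega$ we always identify $F_t$ with $F$ by means of the chart $D$. The sheaves $\cA_t$ form a flat family, and the cocycles $a_ig_t^{-1}$ define sections of its first direct image on $T$. They span the fibre at $t=0$. By (A3) and Nakayama's lemma we may shrink $T$ so that
\begin{equation}\label{eqn: span}
\text{the classes of $a_1g_t^{-1},\dots,a_Ng_t^{-1}$ span $H^1(X,\cA_t)$ for all $t\in T$.}
\end{equation}

\begin{Thm}\label{Thm: twists}
We have $h^0(F_t)\geq m(F)$ for all $t\in T$. For each $k\geq1$, the analytic set
\[
T_k=\{t\in T: h^0(F_t)\geq m(F)+k\}
\]
has codimension at least $k$. In particular, $h^0(F_t)=m(F)$ for general $t$.
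\end{Thm}

\subsection{A generating section}
We first check that twisting creates no new characteristic subsheaves.

\begin{Lem}\label{Lem: bijection}
Let $V_t$ and $W_t$ be the generic fibres of $F_t$ and $F_{W,t}$. Then $W\mapsto W_t$ is an isomorphism from the poset of characteristic submodules of $V$ to that of $V_t$.
\end{Lem}
\begin{proof}
Each $W_t$ is characteristic, because $\cA_t$ preserves $F_{W,t}$. Clearly $W\subset W'$ implies $W_t\subset W'_t$.

Suppose that $W\not\subset W'$. The image of $F_W$ in $F/F_{W'}$ then has a whole component of $X$ in its support. Over $U$, which meets every component, it coincides with the image of $F_{W,t}$ in $F_t/F_{W',t}$. The latter therefore has one-dimensional support, and $W_t\not\subset W'_t$. So our map is an embedding of posets.

Let $\cI$ be the nilradical of $\calo_X$. The module $V_t$ is determined by the generic ranks of the sheaves $\cI^jF_t/\cI^{j+1}F_t$ on the components of $X_{\mathrm{red}}$. These ranks can be read off on $U$, where $F_t=F$. Hence $V_t\cong V$. By Lemma \ref{Lem: finite} the two posets have the same finite cardinality, so the embedding is onto.
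\end{proof}

\begin{Lem}\label{Lem: generator}
For each $t\in T$ there are a characteristic submodule $W$ and a section $s\in H^0(F_{W,t})$ such that
\begin{enumerate}
\item $H^0(F_{W,t})=H^0(F_t)$;
\item the map $H^1(X,\cA_t)\to H^1(X,F_{W,t})$ induced by $a\mapsto as$ is surjective.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $W$ minimal with property (1). For each characteristic $W'\subsetneq W$, the space $H^0(F_{W',t})$ is a proper subspace of $H^0(F_t)$. There are finitely many such $W'$, so we can choose $s\in H^0(F_t)$ outside all these subspaces.

The generic fibre of $\cA_ts$ is a characteristic submodule of $V_t$ contained in $W_t$. By Lemma \ref{Lem: bijection} it equals $W'_t$ for some $W'\subset W$. The image of $s$ in $F_t/F_{W',t}$ then has finite support, so it vanishes by purity. Our choice of $s$ forces $W'=W$.

Thus $F_{W,t}/\cA_ts$ has finite support, and $H^1(\cA_ts)\to H^1(F_{W,t})$ is surjective. The map $H^1(\cA_t)\to H^1(\cA_ts)$ is surjective as well, since $X$ has dimension one. This proves (2).
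\end{proof}

\subsection{The tangent space estimate}

\begin{Prop}\label{Prop: tangent}
Let $Z\subset T$ be a connected locally closed submanifold on which all the functions $t\mapsto h^0(F_{W,t})$ are constant. Then for $t\in Z$,
\[
\codim_TZ\geq h^0(F_t)-m(F).
\]
\end{Prop}
\begin{proof}
Take $W$ and $s$ as in Lemma \ref{Lem: generator}, and write $s=(u,v)$ as in \eqref{eqn: gluing}. The cocycle $a_ig_t^{-1}$ sends $s$ to $a_ig_t^{-1}v=a_iu$. By \eqref{eqn: span} and Lemma \ref{Lem: generator}(2), the linear map
\[
\kappa:\cc^N\lra H^1(X,F_{W,t}),\qquad \xi\longmapsto\Big[\sum_i\xi_ia_iu\Big],
\]
is surjective.

Since $h^0(F_{W,t'})$ is constant for $t'\in Z$, fact (A3) extends $s$ to a holomorphic family of sections $(u_{t'},v_{t'})$ of $F_{W,t'}$, for $t'\in Z$ near $t$. Differentiate the relation $v_{t'}=g_{t'}u_{t'}$ along a vector $\xi$ tangent to $Z$ at $t$. On $\Omega$ we obtain
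\[
\sum_i\xi_ia_iu=\partial_\xi v-g_t\,\partial_\xi u .
\]
Here $\partial_\xi v\in\Gamma(D,F_W)$ and $\partial_\xi u\in\Gamma(U,F_W)$, so the right side is a coboundary for $F_{W,t}$. The tangent space to $Z$ therefore lies in $\ker\kappa$. Using Lemma \ref{Lem: generator}(1) and \eqref{eqn: chi}, we conclude that
\[
\codim_TZ\geq h^1(F_{W,t})=h^0(F_t)-\chi(F_W)\geq h^0(F_t)-m(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: twists}]
For every $W$ we have $h^0(F_t)\geq h^0(F_{W,t})\geq\chi(F_W)$. This gives the first assertion.

By (A3) and Lemma \ref{Lem: finite}, each irreducible component of $T_k$ has a dense open subset which is smooth and on which all the functions $h^0(F_{W,t})$ are constant. Apply Proposition \ref{Prop: tangent} to a connected component of this subset.
\end{proof}

\begin{Rem}
Let $(E,\theta)$ have rank two, with $\theta\neq0$ nilpotent. The characteristic subsheaves are $0$, $\ker\theta$ and $E$. So a general twist has exactly $\max\{0,\chi(\ker\theta),\chi(E)\}$ independent sections.
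\end{Rem}

\section{Brill--Noether loci in families}\label{Section: families}

We now pass from the twists of one sheaf to a parameter space. Let $R$ be a reduced scheme of finite type, and let $\cF$ be a flat family of semistable sheaves on $X$ parametrized by $R$. Fix a finite set $Y\subset X$.

\begin{Def}\label{Def: closed}
We say that $R$ is \textbf{closed under twisting away from $Y$} if the following holds. Suppose we are given
\begin{itemize}
\item discs as in Section \ref{Section: construction}, disjoint from $Y$;
\item a holomorphic map $f:B\to R$ from a complex manifold, and a ball $T$ about $0$;
\item an automorphism $g$ of the pullback of $\cF$ to $\Omega\times B\times T$ which is the identity for $t=0$.
\end{itemize}
Let $\cG$ be the family on $X\times B\times T$ obtained by gluing with $g$. Then near each point of $B\times\{0\}$, the map $f$ extends to a holomorphic map $\Phi$ from an open subset of $B\times T$ to $R$ with $\cF_{\Phi(b,t)}\cong\cG_{b,t}$.
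\end{Def}

\begin{Thm}\label{Thm: families}
If $R$ is closed under twisting away from some finite set, then $R^k=\{r\in R:\delta(\cF_r)\geq k\}$ has codimension at least $k$ in $R$.
\end{Thm}
\begin{proof}
Let $Z$ be an irreducible component of $R^k$, with its reduced structure.

\smallskip\noindent\emph{Step 1: we trivialize the family over the discs.}
Let $\Gamma$ be a component of $X_{\mathrm{red}}$, and let $\pi$ generate the nilradical of $\calo_X$ near the generic point of $\Gamma$. Since $\Gamma\times Z$ is integral, the local ring of $X\times Z$ at its generic point is Artinian with maximal ideal $(\pi)$. So on a Zariski neighbourhood of this point, $\cF|_{X\times Z}$ is a direct sum of sheaves $\calo/(\pi^j)$. In particular it is a pullback from $X$ there.

Choose a point $z_0\in Z$ such that
\begin{itemize}
\item $Z$ is smooth at $z_0$, and $z_0$ lies on no other component of $R^k$;
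\item every irreducible component of $R$ through $z_0$ contains $Z$;
\item for each $\Gamma$, the neighbourhood found above meets $\Gamma\times\{z_0\}$.
\end{itemize}
These conditions hold on a dense open subset of $Z$. We can then choose the discs $D_3$ away from $Y$, and a small ball $B$ about $z_0$ in this open subset, so that $\cF|_{D_3\times B}$ is isomorphic to the pullback of $F|_{D_3}$, where $F=\cF_{z_0}$.

\smallskip\noindent\emph{Step 2: we twist.}
Form $g_t$ and $T\subset\cc^N$ for the sheaf $F$ as in Section \ref{Section: construction}. By Step 1 we may regard $g$ as an automorphism over $\Omega\times B\times T$. After shrinking $B$ and $T$, Definition \ref{Def: closed} gives a holomorphic map
\[
\Phi:B\times T\lra R,\qquad \Phi(b,0)=b,\qquad \cF_{\Phi(z_0,t)}\cong F_t .
\]
Put $P=\Phi^{-1}(R^k)$. By \eqref{eqn: semistable}, the slice $P\cap(\{z_0\}\times T)$ is the set $T_k$ of Theorem \ref{Thm: twists}, which has dimension at most $N-k$. This slice is cut out in $P$ by $\dim Z$ equations. Shrinking $B$ and $T$ again, we may thus assume that
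\[
\dim P\leq\dim Z+N-k
\]
and that $\Phi$ maps $P$ into the smooth locus of $Z$.

\smallskip\noindent\emph{Step 3: we count dimensions.}
Stratify $P$ by countably many manifolds, and apply Sard's theorem to the map from each stratum to $Z$. This gives a point $b\in B$ whose fibre $\Phi^{-1}(b)\subset P$ has dimension at most $N-k$. The fibre contains $(b,0)$. The inequality for fibre dimensions at that point gives
\[
\dim_bR\geq\dim(B\times T)-(N-k)=\dim Z+k .
\]
So some component of $R$ through $b$ has dimension at least $\dim Z+k$. By the choice of $B$, this component contains $Z$.
\end{proof}

\section{Linear systems and Hitchin fibres}\label{Section: applications}

In both applications the sheaves in question form a bounded family with fixed Hilbert polynomial \cite{Sim,Nit}. Fix $e$ so large that $F(e)$ is globally generated and $H^1(F(e))=0$ for all of them. Let $Q$ be the open subset of a Quot scheme of $X$ which parametrizes the semistable sheaves $F$ with this Hilbert polynomial and these two properties, together with a basis of $H^0(F(e))$.

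Suppose that $f:B\to Q$ and $\cG$ are as in Definition \ref{Def: closed}. Near a point of $B\times\{0\}$, the direct image of $\cG(e)$ on $B\times T$ is locally free, commutes with base change, and generates $\cG(e)$. Extend to a neighbourhood the frame that $f$ provides along $B\times\{0\}$. By (A4) and the openness of semistability, we obtain
\begin{equation}\label{eqn: lift}
\text{a local holomorphic extension $\Phi$ of $f$, with values in $Q$, which classifies $\cG$.}
\end{equation}

\subsection{Curves on surfaces}

\begin{proof}[Proof of Theorem \ref{Thm: surfaces}]
A sheaf on $S$ is annihilated by its Fitting ideal, so the members of $\cM(X,\chi)$ are sheaves on the generically planar curve $X$. Let $R\subset Q$ be the reduced closed subscheme where the Fitting support equals $X$.

The Fitting ideal depends only on the local isomorphism type of a sheaf, so twisting does not change it. Hence the map \eqref{eqn: lift} takes values in $R$ whenever $f$ does. Thus $R$ is closed under twisting, and Theorem \ref{Thm: families} applies.

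Finally, $R$ is a torsor under a general linear group over the reduction of $\cM(X,\chi)$. So components and codimensions in the two correspond.
\end{proof}

For plane curves the result has a concrete form.

\begin{Cor}
Let $f$ be any non-zero ternary form of degree $d\geq1$, and let $X=\{f=0\}\subset\pp^2$. Let $\mathrm{Det}(f)$ be the variety of $d\times d$ matrices of linear forms whose determinant is a non-zero multiple of $f$. Taking cokernels gives a bijection between the irreducible components of $\mathrm{Det}(f)$ and those of $\cM(X,0)$.
\end{Cor}
\begin{proof}
By \cite[Proposition 2.1]{ES}, a one-dimensional sheaf $F$ of degree $d$ on $\pp^2$ has no cohomology if and only if it has a resolution
\[
0\lra\calo(-2)^d\lra\calo(-1)^d\lra F\lra0 .
\]
Its Fitting support is then defined by the determinant of the matrix. Isomorphisms of such sheaves lift uniquely to their resolutions. So, as reduced stacks, $\cM(X,0)\setminus\Theta$ is the quotient of $\mathrm{Det}(f)$ by the connected group $\GL_d\times\GL_d$. This open substack is dense by Theorem \ref{Thm: surfaces}.
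\end{proof}

\subsection{Higgs bundles}

\begin{proof}[Proof of Theorem \ref{Thm: Hitchin}]
Let $p:X\to C$ be the spectral curve of $a$. It is a divisor in the total space of $L$, so it is generically planar. Polarize it by the pullback of an ample line bundle on $C$.

By the Cayley--Hamilton theorem, a Higgs bundle with characteristic polynomial $a$ has the form $E=p_*F$ for a pure sheaf $F$ on $X$, with $\theta$ given by the tautological section of $p^*L$. We have $H^i(E)=H^i(F)$. Subsheaves of $F$ correspond to $\theta$-stable subsheaves of $E$, so $F$ is semistable exactly when $(E,\theta)$ is.

The direct image of the universal sheaf is a vector bundle on $C\times Q$. Form the product of the flag bundles of its restrictions to the marked points. Let $R$ be the reduced closed subscheme of this product on which the characteristic polynomial is $a$ and the flags satisfy the prescribed conditions. Again $R$ is a torsor under a general linear group over the reduction of $\cH_a$.

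We claim that $R$ is closed under twisting away from the preimage $Y$ of the marked points. The stalks of $p_*F$, with their operators $\theta$, depend only on the stalks of $F$. So twisting does not change the characteristic polynomial. Since $Y\subset U$, the twisted family of Higgs bundles is identified with the original one near each marked point. We use this identification to carry over the flags, and the conditions on them continue to hold. The map \eqref{eqn: lift} therefore lifts to $R$, which proves the claim. Theorem \ref{Thm: families} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: theta}]
Here $\chi(E)=0$, so $\delta(E)=h^0(E)$. Every Jordan--H\"older factor of $(E,\theta)$ has Euler characteristic zero. The long exact sequences then show that $E$ has no cohomology if and only if none of its factors has any. So membership in $\Theta$ depends only on the point of the moduli space.

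The stack $\cH_a$ surjects onto the Hitchin fibre over $a$. Each component of the fibre is therefore dominated by a component of $\cH_a$, whose general point lies outside $\Theta$ by Theorem \ref{Thm: Hitchin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: genus zero}]
Tensoring with $\calo(j)$ identifies $\cH_a$ in degree $d$ with $\cH_a$ in degree $d+nj$. Put $b=\lfloor d/n\rfloor$, so that
\[
\chi(E(-b-1))\geq0>\chi(E(-b-2)).
\]
By Theorem \ref{Thm: Hitchin}, a general point of any component satisfies $H^1(E(-b-1))=0$ and $H^0(E(-b-2))=0$. The first equality says that all summands of $E$ have degree at least $b$. The second says that they have degree at most $b+1$.

With weights in $[0,1/(\ell n^2))$, the parabolic slope of any subbundle exceeds its ordinary slope by an amount in $[0,1/n^2)$. Distinct slopes of bundles of rank at most $n$ differ by at least $1/n^2$. Hence parabolic semistability implies the semistability of $(E,\theta)$. The parabolic semistable locus is thus open in $\cH_a$, and its components are dense open subsets of components of $\cH_a$.
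\end{proof}

\section{The limits of the theorem}\label{Section: limits}

In this last section we show that the bound on the codimension is sharp, and that two natural generalizations are false.

\subsection{The codimension}
Let $X$ be the union of $k$ distinct smooth fibres of an elliptic surface. The members of $\cM(X,0)$ are the line bundles of degree zero on each component. Only the trivial bundle has $\delta\geq k$, so this locus has codimension exactly $k$.

\subsection{Curves that are not generically planar}
Raynaud \cite{Ray} constructed, on a smooth curve $C$ of genus two, a semistable bundle $G$ of rank $4$ and degree $4$ such that $H^0(G\otimes M)\neq0$ for every $M\in\Pic^0(C)$.

\begin{Prop}
There is a curve $X$ for which $\Theta$ contains a non-empty open subset of the stack of semistable sheaves with Euler characteristic zero.
\end{Prop}
\begin{proof}
Fix $x\in C$. Let $X=\Spec_C(\calo_C\oplus G(-x))$, where $G(-x)$ is an ideal of square zero. A line bundle $F$ on $X$ with restriction $M$ to $C$ fits into an exact sequence
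\[
0\lra G\otimes M(-x)\lra F\lra M\lra0 .
\]
So $\chi(F)=0$ exactly when $\deg M=1$. Such line bundles exist, by pullback from $C$. For each of them the outer terms are semistable with Euler characteristic zero, so $F$ is semistable. The first term has a non-zero section, so $F\in\Theta$. Being a line bundle is an open condition in flat families.
\end{proof}

It is Lemma \ref{Lem: finite} that fails here: every subspace of the generic fibre of $G\otimes M(-x)$ is characteristic.

\subsection{Other structure groups}
Let $C$ have genus $g\geq2$. Consider the trace-free semistable Higgs bundles of rank two with $L=K_C$ and $\det E\cong K_C$. Tensoring with the inverse of a theta characteristic identifies them with $\SL_2$-Higgs bundles.

\begin{Prop}
In this moduli space, $\Theta$ contains an irreducible component of the nilpotent cone.
\end{Prop}
\begin{proof}
For $\epsilon\in H^1(K_C^{-1})$, form the extension $0\to\calo_C\to E\to K_C\to0$. Let $\theta$ be the composite
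\[
E\lra K_C=\calo_C\otimes K_C\lra E\otimes K_C .
\]
The only $\theta$-stable line subbundle is $\calo_C=\ker\theta$, of degree $0<g-1$. So $(E,\theta)$ is stable.

An isomorphism between two such Higgs bundles acts by the same scalar on $\calo_C$ and on $K_C$, so it preserves $\epsilon$. We thus obtain an irreducible family of dimension $h^1(K_C^{-1})=3g-3$. This is the dimension of the nilpotent cone \cite{Lau}, so the closure of the family is a component. Every member has a section.
\end{proof}

This example uses a line bundle with both $h^0$ and $h^1$ non-zero, and there is none on $\pp^1$. It therefore leaves the following question open.

\begin{Ques}
Let $G$ be a simply connected semisimple group. Consider semistable strongly parabolic $G$-Higgs bundles on $\pp^1$, with full flags and sufficiently small weights. Is the underlying $G$-bundle trivial at a general point of every irreducible component of the nilpotent cone?
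\end{Ques}

Corollary \ref{Cor: genus zero} gives a positive answer for $\SL_n$. Our proof does not extend to other groups, because it relies on the local endomorphisms forming an associative algebra that contains the projections onto the Jordan blocks.

\end{document}
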